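\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lev}{lev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}

\begin{document}

\title{Cokernels of random band matrices\\ at and below the critical band width}
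\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a Haar uniform $n\times n$ band matrix over the $p$-adic integers with band width $w$. Its cokernel is known to be asymptotically Cohen--Lenstra distributed exactly when $np^{-w}\to0$. We show that the cokernel also has a limit law when $np^{-w}$ tends to a positive constant, and we give an explicit formula for this law. When $w$ and $np^{-w}$ both tend to infinity, we prove a central limit theorem for the numbers of cyclic factors of each size. The proofs follow the birth and death of the columns through a $p$-adic version of persistent Betti numbers.
\end{abstract}

\section{Introduction}

Fix a prime $p$, and write $R=\Z_p$ for the ring of $p$-adic integers. Given a positive integer $w$, let
\[(B(i,j))_{i,j\ge1,\ |i-j|\le w}\]
be independent Haar uniform elements of $R$, and put $B(i,j)=0$ for $|i-j|>w$. Let $B_n$ be the top left $n\times n$ corner of $B$. We study the random finite abelian $p$-group
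\[\cok(B_n)=R^n/\operatorname{RowSpace}(B_n),\]
where $w$ may depend on $n$. Throughout the paper,
\[N=p^{w+1},\qquad \tau_n=\frac nN,\qquad \kappa=\prod_{i=1}^\infty(1-p^{-i}).\]
For a finitely generated $R$-module $G$, let $\ell(G)=\log_p|G|$ be its length, and let $d(G)=\dim G/pG$. Thus, $\ell(\cok(B_n))$ is the valuation of $\det B_n$, and $d(\cok(B_n))$ is the corank of $B_n$ modulo $p$.

M\'esz\'aros~\cite{band} discovered that this model has a phase transition. The law of $\cok(B_n)$ converges to the Cohen--Lenstra distribution, which gives mass $\kappa/|\Aut(G)|$ to $G$, if and only if $\tau_n\to0$. He also showed that the corank is tight if and only if $\tau_n$ is bounded. This is the $p$-adic counterpart of the transition between random matrix and Poisson statistics for Gaussian band matrices. His results leave two questions open. Does the cokernel have a limit law at the critical band width, and if so, what is it? How does it fluctuate below the critical band width? We answer the first question completely, and the second one whenever $w\to\infty$.

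We need one definition to state the critical law. For subgroups of a finite abelian $p$-group $G$, write $S\prec S'$ if $S$ has index $p$ in $S'$. Let $\mathcal L_G$ be the matrix indexed by the ordered pairs $(S,H)$ of subgroups of $G$ whose nonzero entries are
\begin{align*}
\mathcal L_G\big((S,H),(S',H)\big)&=p-1&&\text{if }S\prec S',\\
\mathcal L_G\big((S,H),(S,H')\big)&=p-1&&\text{if }H'\prec H,\\
\mathcal L_G\big((S,H),(S,H)\big)&=-p^{d(S\cap H)}-p^{d(G/(S+H))}.
\end{align*}

\begin{theorem}\label{thmcritical}
Let $n\to\infty$ along a sequence such that $\tau_n\to\tau\in(0,\infty)$. Then $\cok(B_n)$ converges in distribution to a random finite abelian $p$-group $\Gamma_\tau$, and for every finite abelian $p$-group $G$,
\[\P(\Gamma_\tau\cong G)=\frac{\kappa}{|\Aut(G)|}\sum_{S,H\le G}e^{\tau\mathcal L_G}\big((0,G),(S,H)\big).\]
\end{theorem}

At $\tau=0$ the formula gives the Cohen--Lenstra distribution, and we write $\Gamma_0$ for a group with this law. For example, with $u=(p-1)\tau$, the groups $0$, $\Z/p$ and $\Z/p^2$ have probabilities
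\[\kappa e^{-2\tau},\qquad \kappa e^{-2\tau}\,\frac{1+2u}{p-1},\qquad \kappa e^{-2\tau}\,\frac{4u-1+2e^{-u}}{p^2-p}.\]

The order and the rank of $\Gamma_\tau$ have simple descriptions. For an integer $m\ge0$, let $J_m$ have the limiting law, as $w\to\infty$, of $w$ minus the rank of a uniform $w\times(w+m)$ matrix over $\F$, see~\cite{FG}. Consider the continuous time walk on $\Z$ that starts at $0$, and moves from $k$ to $k+1$ at rate $p^{-k}$ and to $k-1$ at rate $p^k$. Let $U_\tau$ and $V_\tau$ count its upward and downward steps until time $\tau$.

\begin{theorem}\label{thmorder}\hfill
\begin{enumerate}[(a)]
\item $\ell(\Gamma_\tau)$ is distributed as the sum of $\ell(\Gamma_0)$ and an independent Poisson variable of mean~$2\tau$.
\item $d(\Gamma_\tau)$ is distributed as $\max(U_\tau,V_\tau)+J_{|U_\tau-V_\tau|}$, where $J_0,J_1,\dots$ are independent of the walk.
\end{enumerate}
\end{theorem}

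We turn to narrower bands. An \textbf{additive statistic} is a function of the form
\[f\Big(\bigoplus_i\Z/p^{\lambda_i}\Big)=\sum_i g(\lambda_i),\]
where $g:\{1,2,\dots\}\to\mathbb R$ satisfies $g(\lambda)=O(\lambda)$. Examples are $\ell$, $d$, and the number of factors $\Z/p^r$ for a given $r$. For integers $k_1\ge\dots\ge k_r$, which may be negative, let
\[\pi_r(k)=p^{-k_1^2-\dots-k_r^2}\prod_{j=1}^{r-1}\ \prod_{i=1}^{k_j-k_{j+1}}(1-p^{-i})^{-1}.\]

\begin{theorem}\label{thmclt}
Let $f$ be a nonzero additive statistic.
\begin{enumerate}[(a)]
\item There are constants $\mu_f$ and $\sigma_f>0$, and numbers $\mu_f(w)$ tending to $\mu_f$ as $w\to\infty$, with the following property. If $w\to\infty$ and $\tau_n\to\infty$, then
\[\frac{f(\cok(B_n))-\mu_f(w)\tau_n}{\sigma_f\sqrt{\tau_n}}\]
converges in distribution to a standard normal variable.
\item For $f=\ell$, we have $\mu_f=\sigma_f^2=2$. For $f(G)=\ell(G/p^rG)$, we have
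\[\mu_f=\frac{\sum_k p^{-k_r}\pi_r(k)}{\sum_k\pi_r(k)}.\]
\end{enumerate}
\end{theorem}

The centering is linear in $f$, so finitely many additive statistics are jointly Gaussian in the limit. The case $r=1$ shows that the corank modulo $p$ is asymptotically
\[np^{-w-1}\,\frac{\sum_{k\in\Z}p^{-k^2-k}}{\sum_{k\in\Z}p^{-k^2}}.\]
Second differences in $r$ give the density of the factors $\Z/p^r$.

The Cohen--Lenstra distribution comes from the study of class groups~\cite{CL}. Friedman and Washington~\cite{FW} obtained it as the limit law for full Haar matrices, and Wood~\cite{Wood} proved its universality by the moment method. Recent work on matrices with prescribed zeros asks when this limit survives. Kang, Lee and Yu~\cite{KLY} studied general zero patterns. Jang, Kaplan, Lee and Yu~\cite{JKLY} gave a criterion in terms of the determinant modulo $p$, which applies to band matrices. Rajagopal~\cite{Raj} treated bands of width $(\log n)^{1+\delta}$ with non-uniform entries. At the critical width, the corank has much heavier tails than in the Cohen--Lenstra case~\cite{band}, and the moments grow too fast for the usual moment method.

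The closest earlier results are those of M\'esz\'aros~\cite{block} on a different model, block bidiagonal matrices over a finite field. Using a Markov chain of rank increments, he described their rank at criticality and proved Gaussian fluctuations beyond it. Part (b) of Theorem~\ref{thmorder} and the case $f=d$ of Theorem~\ref{thmclt} are the analogues of his results for band matrices. As far as we know, the critical law of the full cokernel was not known in either model.

Our method comes from the work of M\'esz\'aros~\cite{pers} on persistence diagrams of random triangular matrices over finite fields. Section~\ref{SecBackground} explains what we take from there. Markov chains on abelian $p$-groups related to those in Lemmas~\ref{lemmaTD} and~\ref{lemmak} appear in the work of Lvov~\cite{Lvov} and Van Peski~\cite{VP}.

\section{Background on persistence diagrams}\label{SecBackground}

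This section only serves as motivation. Reduce $B$ modulo $p$, and run Gaussian elimination on the rows in their natural order, taking the leftmost nonzero entry of each reduced row as its pivot. A column is \emph{born} when it enters the band, and it \emph{dies} when it receives a pivot. The pairs of birth and death times form a persistence diagram. The number of columns up to $c$ that are alive at time $i$ is a persistent Betti number.

For triangular matrices, it is shown in~\cite{pers} that such a diagram can be sampled without the matrix. Each new row scans the living indices in order, and stops at each of them with probability $1-1/p$. Consequently, the number of living indices beyond a fixed point of the scan, observed when a row reaches that point, is a pure death chain. It moves from $j$ to $j-1$ with probability $1-p^{-j}$. This identifies persistent Betti numbers with coranks of uniform rectangular matrices.

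The same scan works for a band matrix, except that it only sees the columns inside the band. Suppose that $w+1+k$ of these are alive. The new row finds no pivot with probability $p^{-k}/N$. The newest column will meet $2w+1$ rows before it leaves the band, and by the death chain it survives all of them with probability about $p^k/N$. Such a column never dies. These two rare events are the steps of the walk in Theorem~\ref{thmorder}.

Over $R$, dimensions do not determine the cokernel. We therefore replace the persistent Betti numbers by modules, and Lemma~\ref{lemmadeath} takes over the role of the death chain. The integer $k$ is replaced by a pair of modules, which we discuss first.

\section{A Markov chain on pairs of modules}\label{SecChain}

All modules are finitely generated over $R$. We write $\Tor M$ for the torsion submodule, $\overline M=M/\Tor M$, $\rk M$ for the rank of $\overline M$, and $M[p^j]$ for the kernel of multiplication by $p^j$.

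A \textbf{pair} $(M,A)$ is a module $M$ with a submodule $A$ of finite index. Two pairs belong to the same \textbf{class} if they become isomorphic after adding direct summands $(R,R)$ to each. The finite modules
\[\Tor M,\qquad Q=M/A,\qquad T=\Tor A,\qquad D=M/(A+\Tor M)=\overline M/\overline A\]
only depend on the class. They form an exact sequence $0\to T\to\Tor M\to Q\to D\to0$. We define the \textbf{height} and the \textbf{level} by
\[h=\ell(Q)+\ell(T)=\ell(\Tor M)+\ell(D),\qquad \lev=\ell(Q)+\ell(\Tor M).\]
Note that $h\le\lev\le2h$.

Let $A^*=A\cap(pM+\Tor M)$. An element $a\in A\setminus A^*$ generates a free direct summand of $M$, so
\begin{equation}\label{eqsplit}
(M,A)\cong(M/Ra,A/Ra)\oplus(R,R)\qquad\text{for }a\in A\setminus A^*.
\end{equation}
Hence every pair is the sum of copies of $(R,R)$ and a pair with $A=A^*$. The latter has $\rk M=d(D)\le\lev$. It follows that there are finitely many classes of each level. We also have
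\begin{equation}\label{eqAstar}
(pA+T)/pA\cong T/pT,\qquad A^*/(pA+T)\cong D[p],
\end{equation}
where the second map sends $a\in py+\Tor M$ to the image of $y$ in $D$.

For $a\in A^*$ and $\varphi\in\Hom(A,\F)$, we define two new pairs
\begin{align*}
\Up_a(M,A)&=\big((M\oplus R)/R(a,-p),\ (A\oplus R)/R(a,-p)\big),\\
\Down_\varphi(M,A)&=\big(M\oplus R,\ \{(b,x)\in A\oplus R:\varphi(b)+x\equiv0\bmod p\}\big).
\end{align*}
The first move adjoins an element $e$ with $pe=a$. Up to isomorphism, it only depends on $a+pA$.

Let $X(t)$ be the continuous time Markov chain on classes that applies
\begin{itemize}
\item $\Up_a$ at rate $1/|T/pT|$, for each coset $a+pA\in A^*/pA$;
\item $\Down_\varphi$ at rate $p^{-\rk M}$, for each $\varphi\in\Hom(A,\F)$.
\end{itemize}
These rates are well defined on classes. Indeed, adding $(R,R)$ does not change $A^*/pA$. It replaces each $\varphi$ by its $p$ extensions, and they all lead to the class of $\Down_\varphi(M,A)$, as a change of basis in $R^2$ shows. We denote the generator by $q(\alpha,\beta)$. Unless we say otherwise, $X(0)$ is the class of $(0,0)$. By~\eqref{eqAstar}, the total jump rate is
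\begin{equation}\label{eqtotal}
p^{d(D)}+p^{d(T)}.
\end{equation}

Let $Y(t)$ be the following chain on finite abelian $p$-groups. For each nonzero $\chi\in\Hom(Y,\F)$, it moves to $\ker\chi$ at rate $1$. Also at rate $1$, it moves to the extension of $\F$ by $Y$ given by a uniform element of $\Ext(\F,Y)\cong Y/pY$.

\begin{lemma}\label{lemmaTD}\hfill
\begin{enumerate}[(a)]
\item Each jump of $X$ raises the level by one, and the height increases as a Poisson process of rate $2$. In particular, $X$ does not explode.
\item Both $T$ and the dual of $D$ evolve as the chain $Y$.
\item From any initial state, $\E\ell(Y(t))\to\E\ell(\Gamma_0)<\infty$ as $t\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $\Up_a$, where $a\in py+\Tor M$. The old $M$ and $A$ have index $p$ in the new ones, and $e-y$ is torsion. So $Q$ and $\overline M$ are unchanged, $\ell(\Tor M)$ grows by one, and $D$ is divided by the image $\bar y\in D[p]$ of $y$. By~\eqref{eqAstar}, each value of $\bar y$ has rate $1$. If $\bar y\ne0$, then $\overline A$ grows, so $T$ is unchanged. If $\bar y=0$, then $T$ is replaced by a uniform extension.

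The move $\Down_\varphi$ keeps $\Tor M$, raises $\ell(Q)$ by one, and replaces $T$ by $T\cap\ker\varphi$. Each value of $\varphi|_T$ has rate $1$. If $\varphi|_T\ne0$, then $D$ is unchanged. If $\varphi|_T=0$, then $D$ is replaced by the extension given by the image of $\varphi$ under the connecting map $\Hom(\overline A,\F)\to\Ext(D,\F)$. This map is onto since $\overline M$ is free, so the extension is uniform.

The height grows exactly when $\bar y=0$ or $\varphi|_T=0$. This proves (a) and (b).

For (c), fix $Y$ and $Y'$, and count the exact sequences $0\to Y\to Y'\to\F\to0$. Their number is $|\Aut(Y)|$ times the rate from $Y'$ to $Y$. The group $\Aut(Y')$ acts on them with stabilizers of size $|\Hom(\F,Y)|=|\Ext(\F,Y)|$, and the orbits are the extension classes with middle term $Y'$. So their number is also $|\Aut(Y')|$ times the rate from $Y$ to $Y'$. Thus, the irreducible chain $Y$ is reversible for the law of $\Gamma_0$, and converges to it. By stationarity,
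\[\P(Y(t)\cong G)\le\P(\Gamma_0\cong G)/\P(\Gamma_0\cong Y(0)).\]
Since $\P(\ell(\Gamma_0)=m)\le p^{-m}$ by~\cite{CL}, dominated convergence applies.
\end{proof}

Fix $r\ge1$. Let $I$ be the image of $A$ in $M/p^rM$, and put
\[k_j=\dim(p^{j-1}I/p^jI)-\rk M,\qquad 1\le j\le r.\]
These numbers only depend on the class. We use the conventions $p^{-k_0}=p^{k_{r+1}}=0$.

\begin{lemma}\label{lemmak}
The vector $(k_1,\dots,k_r)$ is a Markov chain in which $k_j$ increases by one at rate $p^{-k_j}-p^{-k_{j-1}}$, and decreases by one at rate $p^{k_j}-p^{k_{j+1}}$. It is reversible for $\pi_r$. Its upward steps are counted by $\ell(\Tor M/p^r\Tor M)$.
\end{lemma}
\begin{proof}
Let $m=\rk M$. We have $\ell(I[p^j])=jm+k_1+\dots+k_j$, and the increasing subgroups $I_j=pI+I[p^{j-1}]$ have index $p^{m+k_j}$ in $I$.

In the moves $\Up_a$, the element $a$ is chosen with intensity $p^m$ times the Haar measure of $A$, restricted to $A^*$. Let $a'$ be the image of $a$ in $I$. If $a'$ has order $p^r$, then the isomorphism types of $I$ and $M/p^rM$ do not change. Otherwise $a'\in I_r$, a condition which already implies $a\in A^*$. In this case both groups grow by a factor $p$, and $I[p^j]$ grows if and only if $a'\in I_j$. This has rate $p^{-k_j}$.

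The move $\Down_\varphi$ raises $m$ by one. If $\varphi$ does not factor through $I$, then $I$ becomes $I\oplus\Z/p^r$, and $k$ is unchanged. Otherwise $I$ becomes the kernel of $(b,x)\mapsto\varphi(b)+x$ on that group. Then $k_j$ decreases, where $j\le r$ is the largest index such that $\varphi$ vanishes on $I_j$. There are $p^{m+k_j}$ functionals vanishing on $I_j$, which gives the downward rates.

Finally, increasing $k_j$ multiplies $\pi_r(k)$ by $(p^{-k_j}-p^{-k_{j-1}})/(p^{k_j+1}-p^{k_{j+1}})$, which is the detailed balance condition.
\end{proof}

\section{Revealing the matrix row by row}

\subsection{The process of pairs}\label{SecProcess}

Let $e_c$ be the basis vector of column $c$, with $e_c=0$ for $c\le0$, and let $z_i$ be the $i$th row of $B$. Define
\[M_i=R^{i+w}/\langle z_1,\dots,z_i\rangle,\]
and its submodules
\[A_i=\langle e_c:i-w<c\le i+w\rangle,\qquad \widehat A_i=A_i+Re_{i-w}.\]

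For Theorem~\ref{thmclt}, we also need other starting points. A \textbf{regular initial condition} is a pair $(M_0,A_0)$ of rank $w$ with generators $e_{1-w},\dots,e_w$ of $A_0$, such that $e_1,\dots,e_w$ give a basis of $\overline{A_0}$. We then let $z_i$ be a combination of $e_{i-w},\dots,e_{i+w}$ with independent Haar coefficients, put $M_i=(M_{i-1}\oplus Re_{i+w})/Rz_i$, and define $A_i$ and $\widehat A_i$ as above. The initial condition coming from $B$ is called \textbf{standard}. Everything in this section applies to all regular initial conditions.

By induction, almost surely $z_i$ is not torsion and $e_{i+1},\dots,e_{i+w}$ form a basis of $M_i\otimes\mathbb Q_p$. So $(M_i,A_i)$ is a pair of rank $w$. Let $X_i$ be its class, let $Q_i,T_i,D_i,h_i$ be its invariants, and let $\cF_i$ be the $\sigma$-algebra generated by the first $i$ rows.

Step $i$ has two parts. First, we divide $(M_{i-1}\oplus R,A_{i-1}\oplus R)$ by $z_i$ and get $(M_i,\widehat A_i)$. Given $\cF_{i-1}$, the element $z_i$ is Haar uniform in $A_{i-1}\oplus R$. Second, we pass from $\widehat A_i$ to $A_i$. Define the \textbf{row event} and the \textbf{column event} of step $i$ as
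\[\cR_i=\{z_i\in A_{i-1}^*\oplus pR\},\qquad \cC_i=\{A_i\ne\widehat A_i\}.\]
We call both of them \textbf{incidents}. Without an incident, the class does not change, by~\eqref{eqsplit}. A row event enlarges $\Tor M$ and a column event enlarges $Q$, so every incident raises the level.

Let $u_i$ be the largest $u$ such that $p^u$ divides $z_i$ in $\overline{A_{i-1}}\oplus R$, and let $v_i=\ell(\widehat A_i/(A_i+\Tor\widehat A_i))$. The first part of step $i$ keeps $Q$, raises $\ell(T)$ by $u_i$, and replaces $D$ by a quotient. The second part keeps $\Tor M$, raises $\ell(D)$ by $v_i$, and replaces $T$ by a submodule. Hence
\begin{equation}\label{eqheight}
h_i-h_{i-1}=u_i+v_i.
\end{equation}

\begin{lemma}\label{lemmarow}
Let $\delta=p^{d(D_{i-1})}/N$. Then $\P(\cR_i\,|\,\cF_{i-1})=\delta$. Given $\cF_{i-1}$ and $\cR_i$, the law of the class of $(M_i,\widehat A_i)$ is within total variation distance $\delta$ of the law of $\Up_a(X_{i-1})$, where $a$ is uniform in $A_{i-1}^*/pA_{i-1}$.
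\end{lemma}
\begin{proof}
Write $(M_{i-1}\oplus R,A_{i-1}\oplus R)=(M,A)\oplus(R^m,R^m)$ with $A=A^*$. Then $m=w+1-d(D_{i-1})$, so $\delta=p^{-m}$. The event $\cR_i$ says that $z_i=(a,px)$ with $a\in A$ and $x\in R^m$. It has probability $\delta$, and on it $a$ and $x$ are independent and Haar uniform. With probability $1-\delta$ we have $x\notin pR^m$, and then a change of basis makes $x=(-1,0,\dots,0)$.
\end{proof}

\subsection{The life of a column}

Column events are harder, because their conditional probabilities are not determined by the class. We study them by following a column from its birth.

Fix $c\ge1$, and let $b=b(c)=\max(0,c-w-1)$. The rows that meet column $c$ are those with $b<i\le c+w$. For these $i$, define
\[\widehat P^c_i=\widehat A_i/\langle e_j:c<j\le i+w\rangle,\qquad P^c_i=A_i/\langle e_j:c<j\le i+w\rangle.\]
Put $P^c_b=A_b\oplus Re_c$ if $c>w$, and $P^c_0=A_0/\langle e_{c+1},\dots,e_w\rangle\cong T_0\oplus R^c$ if $c\le w$. These modules are our substitute for persistent Betti numbers. Directly from the definitions:
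\begin{itemize}
\item $\widehat P^c_i$ is the quotient of $P^c_{i-1}$ by an element which is Haar uniform given $\cF_{i-1}$;
\item $P^c_i$ is a submodule of $\widehat P^c_i$ of index $|\widehat A_i/A_i|$;
\item $\widehat P^c_{c+w}=\widehat A_{c+w}/A_{c+w}$ is generated by $e_c$, and it is nonzero exactly on $\cC_{c+w}$.
\end{itemize}

\begin{lemma}\label{lemmadeath}
Let $G$ be a finite abelian $p$-group. For $b\le i<j\le c+w$,
\[\E\big(|\Sur(\widehat P^c_j,G)|\,\big|\,\cF_i\big)\le|G|^{i-j}|\Sur(P^c_i,G)|.\]
In particular, with $s=c+w-j$,
\begin{equation}\label{eqdeath}
\E\big(|\Sur(\widehat P^c_j,G)|\,\big|\,\cF_b\big)\le|G|^{d(T_b)+s-w}.
\end{equation}
\end{lemma}
\begin{proof}
A surjection onto $G$ kills a Haar uniform element with probability $|G|^{-1}$. Every submodule of a module is isomorphic to a quotient of it, so passing to a submodule cannot increase the number of surjections. This gives the first bound. For the second, note that $d(P^c_b)=d(T_b)+c-b$.
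\end{proof}

Fix $k$, and let $\cK_i$ be the event $\{\lev(X_i)\le k\}$. These events decrease with $i$, and on $\cK_i$ we have $d(T_i),d(D_i)\le k$. Until the end of this section, implied constants depend only on $p$ and $k$. By Lemma~\ref{lemmarow} and~\eqref{eqdeath}, for $i>w$,
\begin{equation}\label{eqone}
\P(\cK_{i-1}\cap\cR_i)+\P(\cK_{b(i-w)}\cap\cC_i)=O(N^{-1}).
\end{equation}
Taking $G=\Z/p^2$ in~\eqref{eqdeath}, we also get
\begin{equation}\label{eqbig}
\P\big(\cK_{b(i-w)}\cap\{|\widehat A_i/A_i|>p\}\big)=O(N^{-2}).
\end{equation}

The next lemma says that a column which is about to survive is rarely disturbed by another incident.

\begin{lemma}\label{lemmatwo}
Let $j\ge3w+1$, $c=j-w$ and $b=b(c)=j-2w-1$. Put $\Phi_i=p^{i-j}|\Sur(\widehat P^c_i,\F)|$.
\begin{enumerate}[(a)]
\item For $b<i\le j$, we have $\E(\Phi_i;\,\cK_{i-1}\cap\cR_i)=O(N^{-2})$.
\item For $b<i<j$, we have $\E(\Phi_i;\,\cK_b\cap\cC_i\cap\{P^c_i\ne0\})=O(N^{-3/2})$.
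\item The probability that $\cK_{j-1}$ holds, step $j$ has an incident, and there is a further incident in steps $b+1,\dots,j$ is $O(wN^{-3/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\Phi_i\le p^{i-j}|\Sur(P^c_{i-1},\F)|$. The right hand side is $\cF_{i-1}$-measurable, and its expectation on $\cK_b$ is $O(N^{-1})$ by Lemma~\ref{lemmadeath}. Now use Lemma~\ref{lemmarow}.

(b) On the given event, $|\widehat P^c_i|\ge p^2$. Every module $P$ with $|P|\ge p^2$ satisfies
\[|\Sur(P,\F)|^2\le2|\Sur(P,\F^2)|+|\Sur(P,\Z/p^2)|,\]
as one sees by separating the cases $d(P)\ge2$ and $d(P)=1$. So by~\eqref{eqdeath}, the expectation of $\Phi_i^2$ on this event is $O(N^{-2})$. The event has probability $O(N^{-1})$ by~\eqref{eqone}. Apply the Cauchy--Schwarz inequality.

(c) The event $\cR_j$ together with an incident at an earlier step has probability $O(wN^{-2})$, by~\eqref{eqone} and Lemma~\ref{lemmarow}. By Lemma~\ref{lemmadeath}, $\P(\cC_j\,|\,\cF_i)\le\Phi_i$, and for $i<j$ this probability is zero if $P^c_i=0$. So the cases involving $\cC_j$ follow from (a) and (b).
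\end{proof}

\subsection{Convergence to the Markov chain}

\begin{lemma}\label{lemmaforward}
Let $j\ge3w+1$ and $b=j-2w-1$. For every $\mathcal E\in\cF_b$ and every class $\beta$ of level at most $k$,
\[\P(\mathcal E,\,X_j=\beta)-\P(\mathcal E,\,X_{j-1}=\beta)=N^{-1}\E\big(q(X_b,\beta);\,\mathcal E\big)+O(wN^{-3/2}).\]
\end{lemma}
\begin{proof}
Since levels do not decrease, we may assume $\mathcal E\subset\cK_b$. Let $q_{\mathrm{up}}$ and $q_{\mathrm{down}}$ be the rates of the two kinds of moves. Call an incident of step $j$ \emph{isolated} if it is the only one in steps $b+1,\dots,j$. We claim that for every class $\gamma$,
\begin{align}
\P(\mathcal E,\ \cR_j\text{ is isolated},\ X_j=\gamma)&=N^{-1}\E(q_{\mathrm{up}}(X_b,\gamma);\mathcal E)+O(wN^{-3/2}),\label{equp}\\
\P(\mathcal E,\ \cC_j\text{ is isolated},\ X_j=\gamma)&=N^{-1}\E(q_{\mathrm{down}}(X_b,\gamma);\mathcal E)+O(wN^{-3/2}).\label{eqdown}
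\end{align}
The proofs below give the same error if $\gamma$ is replaced by a set of classes. By part (c) of Lemma~\ref{lemmatwo}, incidents that are not isolated can be ignored. So the choice $\gamma=\beta$ gives the probability of entering $\beta$ at step $j$. The event $\mathcal E\cap\{X_b=\beta\}$ and the set of all classes give the probability of leaving it. Hence the claim implies the lemma.

On $\cK_b$, an incident in steps $b+1,\dots,j-1$ has probability $O(w/N)$, by~\eqref{eqone} applied to the first one. So~\eqref{equp} follows from Lemma~\ref{lemmarow} and part (c) of Lemma~\ref{lemmatwo}.

To prove~\eqref{eqdown}, let $c=j-w$. The columns born in steps $b+1,\dots,j$ are $c,\dots,c+2w$, so we can view $z_{b+1},\dots,z_j$ as elements of $A_b\oplus R^{2w+1}$. Extend each $\varphi\in\Hom(A_b,\F)$ to a functional $\tilde\varphi$ on this module by setting $\tilde\varphi(e_c)=1$ and $\tilde\varphi(e_{c'})=0$ for $c'>c$. Let $n_i$ be the number of $\varphi$ such that $\Down_\varphi(M_b,A_b)$ has class $\gamma$ and $\tilde\varphi$ kills $z_{b+1},\dots,z_i$. Then
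\[p^{b-j}n_b=p^{-2w-1}p^wq_{\mathrm{down}}(X_b,\gamma)=N^{-1}q_{\mathrm{down}}(X_b,\gamma).\]

Let $\zeta$ be the first step after $b$ with an incident, or $j$ if that is smaller. For $b<i\le\zeta$, no column event has happened before step $i$, so
\[A_{i-1}\oplus R=(A_b\oplus R^{i-b})/\langle z_{b+1},\dots,z_{i-1}\rangle.\]
Each $\tilde\varphi$ counted by $n_{i-1}$ is a nonzero functional on this module, and it kills $z_i$ with conditional probability $1/p$. Thus, $p^{i-j}n_i$ stopped at $\zeta$ is a martingale, and
\begin{equation}\label{eqmart}
\E(p^{\zeta-j}n_\zeta;\mathcal E)=N^{-1}\E(q_{\mathrm{down}}(X_b,\gamma);\mathcal E).
\end{equation}

On $\{\zeta=i\}$, the functionals counted by $n_i$ give distinct surjections $\widehat P^c_i\to\F$ sending $e_c$ to $1$. So $p^{i-j}n_i\le\Phi_i$, and if $i<j$ and $n_i>0$, then $P^c_i\ne0$. By parts (a) and (b) of Lemma~\ref{lemmatwo}, the event $\{\zeta<j\}\cup\cR_j$ contributes $O(wN^{-3/2})$ to the left hand side of~\eqref{eqmart}.

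Consider the complementary event. As $\widehat P^c_j$ is generated by $e_c$, at most one $\tilde\varphi$ kills all the rows, and there is one exactly on $\cC_j$. By~\eqref{eqbig}, we may assume in this case that $A_j$ has index $p$ in $\widehat A_j$, so $A_j$ is the image of $\ker\tilde\varphi$. There were no row events, so the rows span a free direct summand of $M_b\oplus R^{2w+1}$, and this summand lies in $\ker\tilde\varphi$. Hence $X_j$ is the class of
\[(M_b\oplus R^{2w+1},\ker\tilde\varphi)=\Down_\varphi(M_b,A_b)\oplus(R^{2w},R^{2w}).\]
So $n_j$ is the indicator of $\cC_j\cap\{X_j=\gamma\}$, and~\eqref{eqdown} follows.
\end{proof}

\begin{lemma}\label{lemmaconv}
For each $w$, take a regular initial condition whose level is bounded by a constant, and let $w\to\infty$.
\begin{enumerate}[(a)]
\item With probability tending to $1$, we have $h_w=h_0$, $\ell(T_w)\le\ell(T_0)$ and $D_w\cong D_0$. For the standard initial condition, also $X_w=X_0$.
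\item Along any subsequence on which $X_w$ converges in law, the finite dimensional distributions of $(X_{\lfloor tN\rfloor})_{t>0}$ converge to those of the chain $X$ started from the limit law. This remains true if the times $\lfloor tN\rfloor$ are changed by random amounts that are $o(N)$ in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $i\le w$, the element $e_{i-w}$ differs by torsion from a combination of $e_1,\dots,e_w\in A_i$. So $v_i=0$, and $D$ does not grow during these steps. By Lemma~\ref{lemmarow}, they contain a row event with probability $O(w/N)$. In the standard case $e_{i-w}=0$, so they contain no column event.

(b) Fix $t_0>0$ and $\mathcal E\in\cF_{\lfloor t_0N\rfloor}$, and let $y_\beta(t)=\P(\mathcal E,X_{\lfloor tN\rfloor}=\beta)$. Sum the identity of Lemma~\ref{lemmaforward} over $j$, using~\eqref{eqone} for the first $2w+1$ steps. Uniformly for bounded $t\ge t_0$, we get
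\[y_\beta(t)=y_\beta(t_0)+\int_{t_0}^t\sum_\alpha y_\alpha(s)q(\alpha,\beta)\,ds+o(1).\]
The same holds for $t_0=0$ and $\mathcal E$ the whole space, with $y_\beta(0)=\P(X_w=\beta)$. For the classes of level at most $k$, this is a closed finite system, and without the error term it is the forward equation of $X$. Gronwall's inequality and induction on the number of times give convergence. No mass is lost, because $X$ does not explode.

Finally, as every change of class raises the level, $X_i$ is constant between two times at which it has the same value. Since $\P(X(t-\varepsilon)\ne X(t+\varepsilon))\to0$ as $\varepsilon\to0$, the last statement follows.
\end{proof}

\section{The proof of Theorem~\ref{thmcritical}}

We use the standard initial condition. The group $\cok(B_n)$ is the quotient of $M_{n-w}$ by the last $w$ rows of $B_n$. Until a column event occurs, each of these rows is Haar uniform in $A_{n-w}$ modulo the previous ones. By Lemma~\ref{lemmaconv}, $X_{n-w}$ converges in law to $X(\tau)$, and with probability tending to $1$ there is no incident in the last $w$ steps. So we can find elements $a_1,\dots,a_w$, which are independent and Haar uniform in $A_{n-w}$ given $\cF_{n-w}$, such that
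\begin{equation}\label{eqclosing}
\P\big(\cok(B_n)\cong M_{n-w}/\langle a_1,\dots,a_w\rangle\big)\to1.
\end{equation}
Almost surely, the $a_i$ span a free module of rank $w$, so
\begin{equation}\label{eqlength}
\ell\big(M_{n-w}/\langle a_1,\dots,a_w\rangle\big)=h_{n-w}+\ell\big(\overline{A_{n-w}}/\langle a_1,\dots,a_w\rangle\big).
\end{equation}
Given $\cF_{n-w}$, the last quotient is the cokernel of a full $w\times w$ Haar matrix, which converges in law to $\Gamma_0$ by~\cite{FW}. In particular, $\cok(B_n)$ is tight, and it remains to compute $\lim\P(\cok(B_n)\cong G)$.

Let $S,H\le G$. We say that $f\in\Hom(M,G)$ has \textbf{type} $(S,H)$ if it maps $\Tor M$ isomorphically onto $S$, maps $A$ into $H$, and induces an isomorphism $M/A\to G/H$. Define
\[W_{S,H}(M,A)=|H|^{-\rk M}\,|\{f\in\Hom(M,G):f\text{ has type }(S,H)\}|.\]
On a summand $(R,R)$, such an $f$ can take any value in $H$. So $W_{S,H}$ is a function of the class. It vanishes outside level $\ell(S)+\ell(G/H)$, so it has finite support.

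The next lemma adapts the counting argument of Friedman and Washington~\cite{FW}.

\begin{lemma}\label{lemmaclose}
Let $(M,A)$ be a pair of rank $w$ in a fixed class $\alpha$, and let $a_1,\dots,a_w$ be independent Haar uniform elements of $A$. Then
\[\lim_{w\to\infty}\P\big(M/\langle a_1,\dots,a_w\rangle\cong G\big)=\frac{\kappa}{|\Aut(G)|}\sum_{S,H\le G}W_{S,H}(\alpha).\]
\end{lemma}
\begin{proof}
The probability times $|\Aut(G)|$ is the expected number of surjections $f:M\to G$ with kernel $\langle a_1,\dots,a_w\rangle$. The kernel has rank $w$, so it must be free and contained in $A$. Equivalently, $f$ has some type $(S,H)$ with $f(A)=H$. For such an $f$, the kernel has index $|H|$ in $A$, and the $a_i$ generate it with probability $|H|^{-w}\prod_{i=1}^w(1-p^{-i})$. The number of summands $(R,R)$ tends to infinity, so the proportion of maps of type $(S,H)$ with $f(A)=H$ tends to $1$.
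\end{proof}

Although the state space of $X$ is complicated, its generator preserves the span of the functions $W_{S,H}$.

\begin{lemma}\label{lemmagenerator}
For every class $\alpha$,
\begin{multline*}
\sum_\beta q(\alpha,\beta)W_{S,H}(\beta)=(p-1)\sum_{S^-\prec S}W_{S^-,H}(\alpha)+(p-1)\sum_{H^+\succ H}W_{S,H^+}(\alpha)\\
-\big(p^{d(S\cap H)}+p^{d(G/(S+H))}\big)W_{S,H}(\alpha).
\end{multline*}
\end{lemma}
\begin{proof}
Let $(M,A)$ represent $\alpha$, and let $m=\rk M$. If $W_{S,H}(\alpha)\ne0$, then $T\cong S\cap H$ and $D\cong G/(S+H)$. So~\eqref{eqtotal} gives the last term.

Consider a map of type $(S,H)$ on $\Down_\varphi(M,A)$, and write it as $(y,x)\mapsto f(y)+xg$. Then $H^+=H+Rg$ satisfies $H\prec H^+$, and $f$ has type $(S,H^+)$. Conversely, take $H^+\succ H$, a map $f$ of type $(S,H^+)$, and one of the $(p-1)|H|$ elements $g\in H^+\setminus H$. Then $(f,g)$ has type $(S,H)$ for exactly one $\varphi$, namely the one defined by $f(a)\equiv\varphi(a)g\bmod H$. Since
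\[p^{-m}\,|H|^{-m-1}\,(p-1)|H|=(p-1)|H^+|^{-m},\]
the moves $\Down$ contribute the second sum.

Next, let $a\in A\cap(py+\Tor M)$. The torsion of the larger module in $\Up_a(M,A)$ is $\Tor M+R(e-y)$. So a map of type $(S,H)$ on this pair consists of a map $f$ of type $(S^-,H)$ for some $S^-\prec S$, and a value $g$ at $e$ such that
\begin{equation}\label{eqadmissible}
g\in H,\qquad pg=f(a),\qquad g-f(y)\in S\setminus S^-.
\end{equation}
Fix $S^-$ and $f$, and let $\iota:S^-\to\Tor M$ be the inverse of $f$. Consider
\[\Lambda=\{(y,s)\in M\oplus S:f(y)+s\in H\}\]
and the homomorphism $\Lambda\to A^*\oplus H$ given by
\[(y,s)\mapsto(a,g)=(py+\iota(ps),\,f(y)+s).\]
Its kernel is $\Lambda_0=\{(t,-f(t)):t\in\Tor M\}$, and the solutions $(a,g)$ of~\eqref{eqadmissible} are the images of the elements with $s\notin S^-$. An element $a'\in A$ acts on the solutions by adding $(pa',f(a'))$, which is the image of $(a',0)$. As $f$ induces an isomorphism $M/A\to G/H$, we have $\Lambda/(A\oplus0)\cong S$, and so $\Lambda/((A\oplus0)+\Lambda_0)\cong S/S^-$. Hence the solutions form $p-1$ orbits.

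Fix a representative of each coset in $A^*/pA$. Since $f$ is injective on $A[p]$, each orbit contains exactly $|A[p]|=|T/pT|$ solutions in which $a$ is one of the representatives. Each of them has rate $1/|T/pT|$, and the rank of $M$ is unchanged. So the moves $\Up$ contribute the first sum.
\end{proof}

By Lemma~\ref{lemmagenerator} and the forward equation, the row vector $\omega(t)=(\E W_{S,H}(X(t)))_{S,H}$ satisfies $\omega'=\omega\mathcal L_G$. Also, $\omega(0)$ is the indicator of $(0,G)$. Therefore,
\[\E W_{S,H}(X(\tau))=e^{\tau\mathcal L_G}\big((0,G),(S,H)\big).\]
Together with~\eqref{eqclosing} and Lemma~\ref{lemmaclose}, this proves Theorem~\ref{thmcritical}.

\section{The order and the rank -- The proof of Theorem~\ref{thmorder}}

Part (a) follows from~\eqref{eqclosing} and~\eqref{eqlength}, since the height of $X(\tau)$ is Poisson with mean $2\tau$ by Lemma~\ref{lemmaTD}.

For part (b), apply Lemma~\ref{lemmak} with $r=1$. Then $k_1$ is the walk in the statement, and at time $\tau$ we have $d(\Tor M)=U_\tau$ and $k_1=U_\tau-V_\tau$. For a pair of rank $w$ in this class, $M/pM$ has dimension $w+U_\tau$, and the images of $a_1,\dots,a_w$ are uniform in a subspace of dimension $w+k_1$. Their rank is $\min(w,w+k_1)$ minus a variable converging in law to $J_{|k_1|}$. So the dimension of the quotient converges in law to $U_\tau+\max(0,-k_1)+J_{|k_1|}$, as claimed.

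\section{Gaussian fluctuations -- The proof of Theorem~\ref{thmclt}}

We will split $\cok(B_n)$ into a direct sum of i.i.d. groups and a small remainder. In this section $w$ is large, and constants do not depend on $w$ or on the regular initial condition.

\subsection{Bounds on the height}

Call a time $i$ \textbf{regular} if $e_{i+1},\dots,e_{i+w}$ give a basis of $\overline{A_i}$. At a regular stopping time, the process restarts from a regular initial condition.

\begin{lemma}\label{lemmaheight}
For every regular initial condition and all integers $i,t\ge0$:
\begin{enumerate}[(a)]
\item $\P(i+w\text{ is regular}\,|\,\cF_i)\ge\kappa$;
\item $\E\exp(h_{i+t}-h_i)\le\exp(C(t+w)/N)$.
\end{enumerate}
For the standard initial condition, the variables $\ell(\cok(B_n))-h_n$, where $n>w$, are tight.
\end{lemma}
\begin{proof}
Let $\widetilde P^c_j$ be the quotient of $P^c_j$ by the image of $T_j$. In each step, this module is divided by a Haar uniform element, possibly divided further, and then replaced by a submodule of index $p^{v_j}$. So the proof of Lemma~\ref{lemmadeath} applies to it, and gives~\eqref{eqdeath} without the term $d(T_b)$.

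(a) Take $c=i+w$. Then $\widetilde P^c_i\cong R^w$, and $i+w$ is regular if and only if $\widetilde P^c_{i+w}=0$. The number $d(\widetilde P^c_j)$ never increases, and from the value $m$ it decreases with probability at least $1-p^{-m}$. This gives (a).

(b) The $u_j$ are independent with $\P(u_j\ge m)=N^{-m}$. By~\eqref{eqheight} and the Cauchy--Schwarz inequality, it is enough to bound $\E\exp(2\sum v_j)$. Cover the $t$ steps by disjoint blocks of $\lfloor w/4\rfloor$ consecutive steps. Let $V$ be the sum of the $v_j$ over the block ending at step $c+w$. If $c\le0$, then $V=0$, as in Lemma~\ref{lemmaconv}. Otherwise, condition on $\cF_{\max(0,c-2w)}$. Applying~\eqref{eqdeath} with $G=\F$ to each step of the block, we get $\P(V\ge1)\le wp^{-w}$. If $V\ge m$, then $\widetilde P^c$ has a quotient of order $p^m$ at the start of the block, so
\[\P(V\ge m)\le\sum_{|G|=p^m}\frac{|G|^{-3w/4}}{|\Aut(G)|}\le\kappa^{-1}p^{-3mw/4}.\]
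Using this for $m\ge2$, we see that the conditional expectation of $e^{32V}$ is at most $1+Cw/N$. Split the blocks into $16$ families according to their index modulo $16$. Within a family, the ends of the blocks are at least $3w$ apart, so this bound can be iterated. H\"older's inequality combines the families.

Finally, $\cok(B_n)=M_n/\langle e_{n+1},\dots,e_{n+w}\rangle$, and these $w$ elements span a free module. So $\ell(\cok(B_n))=h_n+\ell(\widetilde P^n_n)$. As $\E|\Sur(\widetilde P^n_n,G)|\le1$, we have $\P(\ell(\widetilde P^n_n)\ge m)\le\sum_{|G|=p^m}|\Aut(G)|^{-1}$, which tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{Renewal times}

Let $C_0=\E\ell(\Gamma_0)+1$, and fix an integer $k\ge2C_0+2$. By Lemma~\ref{lemmaTD}, we can fix an integer $t_0$ such that
\[\E\ell(Y(t_0))\le C_0\ \text{ whenever }\ell(Y(0))\le k,\qquad \P(\mathrm{Poisson}(t_0)<2k)\le\tfrac14.\]
Let $\theta_0=0$, and let $\theta_{j+1}$ be the first regular time that is at least $\theta_j+t_0N$. By part (a) of Lemma~\ref{lemmaheight},
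\[\P(\theta_1>t_0N+mw)\le(1-\kappa)^m.\]
Together with part (b) and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eqblock}
\E e^{\theta_1/N}\le C,\qquad \E e^{(h_{\theta_1}-h_0)/2}\le C
\end{equation}
for all regular initial conditions. Put $\rho_j=\ell(T_{\theta_j})+\ell(D_{\theta_j})$, and let $\nu=\min\{j\ge1:\rho_j=0\}$.

\begin{lemma}\label{lemmareturn}
There is an $\varepsilon>0$ such that $\P(\nu>m)\le Ce^{-\varepsilon m}$ for the standard initial condition.
\end{lemma}
\begin{proof}
We first estimate $\rho_1$ for an arbitrary regular initial condition. Choose a submodule $T^\circ\subset T_0$ and a lattice $\overline{A_0}\subset M^\circ\subset\overline{M_0}$. With the same rows, run two further processes, started from
\[(A_0/T^\circ,A_0/T^\circ)\qquad\text{and}\qquad(M^\circ,\overline{A_0}).\]
Mark them by one and two primes. Their initial conditions are regular, with levels $\ell(T_0/T^\circ)$ and $\ell(M^\circ/\overline{A_0})$. All three processes have the same modules $\overline{A_i}$, and hence the same $u_i$ and $v_i$. The kernel of $A_i\to A_i'$ has order at most $|T^\circ|$, and $\overline{M_i''}$ has index at most $|\overline{M_0}/M^\circ|$ in $\overline{M_i}$. So
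\[\rho_1-\rho_0\le\Delta:=\ell(T'_{\theta_1})-\ell(T'_0)+\ell(D''_{\theta_1})-\ell(D''_0).\]
Below, the two levels are always at most $2k$. So Lemma~\ref{lemmaconv} applies to the primed processes, and by passing to subsequences it applies uniformly in the initial condition.

Assume that $\rho_0\ge2k$. Choose $T^\circ$ and $M^\circ$ such that the two levels are $\min(\ell(T_0),k)$ and $\min(\ell(D_0),k)$. Then $-2k\le\Delta\le h_{\theta_1}-h_0$, so $\Delta$ has a bounded exponential moment by~\eqref{eqblock}. By Lemmas~\ref{lemmaconv} and~\ref{lemmaTD},
\[\E\Delta\le2C_0-k+o(1)\le-1.\]
Hence, for a small constant $\lambda>0$,
\begin{equation}\label{eqdrift}
\E e^{\lambda\rho_1}\le(1-\lambda/2)e^{\lambda\rho_0}.
\end{equation}

Now assume that $\rho_0<2k$. Then $\E e^{\lambda\rho_1}\le C$ by~\eqref{eqblock}. Take $T^\circ=0$ and $M^\circ=\overline{M_0}$, so that $T'_i=T_i$ and $D''_i=D_i$. The event $\{h_{\theta_1}=h_0\}$ is common to the three processes, and has probability $e^{-2t_0}+o(1)$. In the chain $X$ conditioned on constant height, $\ell(T)$ and $\ell(D)$ do not increase, and each of them decreases at rate at least $1$ until it reaches $0$. By the choice of $t_0$,
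\begin{equation}\label{eqsmall}
\P(\rho_1=0)\ge e^{-2t_0}\big(1-\tfrac14-\tfrac14\big)-o(1).
\end{equation}

We apply these bounds at each time $\theta_j$. By~\eqref{eqdrift}, the sequence $(1-\lambda/2)^{-j}e^{\lambda\rho_j}$ is a supermartingale while $\rho_j\ge2k$. So the gaps between visits to $\{\rho<2k\}$ have uniformly bounded conditional exponential moments. By~\eqref{eqsmall}, each visit is followed by $\rho=0$ with probability bounded away from zero. The lemma follows.
\end{proof}

\subsection{Finishing the proof}

Start from the standard initial condition, and let $i=\theta_\nu$. Since $T_i=D_i=0$ and $i$ is regular,
\[M_i=Z\oplus A_i,\qquad\text{where }Z=\Tor M_i,\]
and $A_i$ is free with basis $e_{i+1},\dots,e_{i+w}$. Express $e_{i-w+1},\dots,e_i$ in this basis. Every later row that involves one of these older columns has independent Haar coefficients on the whole basis, and they stay independent and Haar after the substitution. So the future of the process is the direct sum of $(Z,0)$ and an independent copy of the standard process.

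Iterating, we get i.i.d. copies $(\xi_j,Z_j)$ of $(\theta_\nu/N,Z)$. Let $m_n$ be the largest $m$ such that $N(\xi_1+\dots+\xi_m)\le n-w$. Then
\begin{equation}\label{eqsum}
\cok(B_n)\cong Z_1\oplus\dots\oplus Z_{m_n}\oplus Z^*
\end{equation}
for some group $Z^*$. The height at the $m$th renewal time is $\ell(Z_1)+\dots+\ell(Z_m)$, so
\begin{equation}\label{eqrem}
\ell(Z^*)\le\ell(Z_{m_n+1})+(h_n-h_{n-w})+\big(\ell(\cok(B_n))-h_n\big).
\end{equation}

By~\eqref{eqblock} and Lemma~\ref{lemmareturn}, every moment of $\xi_1$ and of $\ell(Z_1)$ is bounded uniformly in $w$. By Lemma~\ref{lemmaconv}, $(\xi_1,Z_1)$ converges in law to $(\xi,Z_\infty)$. Here $\xi$ is the first positive multiple of $t_0$ at which the chain $X$ has $T=D=0$, and $Z_\infty$ is $\Tor M$ at that time. Define
\[\mu_f(w)=\frac{\E f(Z_1)}{\E\xi_1},\qquad \mu_f=\frac{\E f(Z_\infty)}{\E\xi},\qquad \sigma_f^2=\frac{\E(f(Z_\infty)-\mu_f\xi)^2}{\E\xi}.\]
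Since $|f|\le C\ell$, we have $\mu_f(w)\to\mu_f$.

By Chebyshev's inequality, $m_n/\tau_n\to1/\E\xi$ in probability. By the third moment bound, the largest of $\xi_j$ and $\ell(Z_j)$ for $j\le m_n+1$ is $o(\sqrt{\tau_n})$ in probability. The last two terms of~\eqref{eqrem} are tight by Lemma~\ref{lemmaheight}. So~\eqref{eqsum} gives
\[f(\cok(B_n))-\mu_f(w)\tau_n=\sum_{j=1}^{m_n}\big(f(Z_j)-\mu_f(w)\xi_j\big)+o(\sqrt{\tau_n})\]
in probability. The terms are i.i.d. and centered, their third absolute moments are bounded, and their variance tends to $\sigma_f^2\E\xi$. By Kolmogorov's maximal inequality, we may replace $m_n$ by $\lfloor\tau_n/\E\xi\rfloor$. Lyapunov's theorem then gives the normal limit.

To see that $\sigma_f>0$, choose $r$ with $f(\Z/p^r)\ne0$. With positive probability, $X$ makes no move before $t_0$, and then $(\xi,Z_\infty)=(t_0,0)$. With positive probability, it makes exactly $r$ moves $\Up$ that build $T\cong\Z/p^r$, followed by $r$ moves $\Down$ that shrink $T$ to zero. Then $(\xi,Z_\infty)=(t_0,\Z/p^r)$. So $f(Z_\infty)-\mu_f\xi$ is not constant, and part (a) is proved.

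For part (b), note that $\ell(Z_\infty)$ is the value of a Poisson process of rate $2$ at the stopping time $\xi$. Wald's identities give $\mu_\ell=\sigma_\ell^2=2$. Finally, let $f(G)=\ell(G/p^rG)$. By the law of large numbers, $\mu_f$ is the limit of $f(\Tor M)/t$ along the renewal times of $X$. By Lemma~\ref{lemmak}, $f(\Tor M)$ counts the upward steps of an irreducible chain whose stationary law is proportional to $\pi_r$. The total upward rate is $p^{-k_r}$, so the ergodic theorem gives the stated formula.

\bigskip

\textbf{Open question:} For which non-uniform i.i.d. entries in the band does Theorem~\ref{thmcritical} remain true, after multiplying $\tau$ by a constant that depends on the distribution of the entries?

\end{document}
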